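\documentclass[11pt,letterpaper]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\last}{\mathrm{end}}
\newcommand{\eqc}{\equiv^{c}_{\cL}}

\begin{document}

\title{Wheeler Languages from Sorted Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Wheeler automata carry the indexing power of prefix sorting from strings to sets of strings. Which languages do they accept? Alanko, D'Agostino, Policriti, and Prezza [SODA 2020] answered with a Myhill--Nerode theorem: a language is Wheeler exactly when its co-lexicographically sorted prefixes split into finitely many intervals, each inside one Myhill--Nerode class. We give a shorter, self-contained proof, which also yields the quantitative and algorithmic forms of the theorem.
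\begin{enumerate}
\item[(i)] One induction and one count show that a Wheeler NFA with $n$ states and $\sigma$ edge labels needs at most $2n-1-\sigma$ intervals. No theory of interval families is used.
\item[(ii)] The converse follows from a single loop that grows a sorted sample of words. Its output is the minimum Wheeler DFA.
\item[(iii)] The same loop runs in $O(m\log m)$ time, where $m$ is the size of the output. It replaces the state-splitting algorithms previously used to reach this bound, for both acyclic and cyclic DFAs.
\end{enumerate}
The statements and bounds are known. The contribution is the simpler route to them.
\end{abstract}

\section{Introduction}

Sorting the prefixes of a string by reading them backwards brings together the occurrences of every pattern. Gagie, Manzini, and Sir\'en~\cite{GMS} identified the labeled graphs whose nodes can be sorted in the same way and called them \emph{Wheeler graphs}. Alanko et al.~\cite{ADPP} then studied the languages accepted by such graphs. Their central result is a Myhill--Nerode theorem for this class. Alongside it they proved that determinization at most doubles the number of states, described the minimum Wheeler DFA, and computed that automaton from any acyclic DFA in output-sensitive time.

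Their proof begins with a lemma comparing words with the states they reach. It goes on to show that the states reached by a word form an interval, that these intervals form a \emph{prefix/suffix family}, and that such a family is linearly ordered and small. For the converse, it proves that a refinement of the Myhill--Nerode equivalence is right invariant and checks the quotient automaton. The companion paper~\cite{WL}, which has the simplest proof we know of, shortens the count by ranking each interval by the sum of its endpoints, and keeps the other steps. The recent output-sensitive determinization of Bille et al.~\cite{BGPT} relies on the same families.

Constructing the minimum Wheeler DFA has required a separate and longer argument. The algorithm of~\cite{ADPP} processes an acyclic DFA in topological order and repairs two kinds of conflict by splitting states. D'Agostino, Martincigh, and Policriti~\cite{DMP} handle cyclic inputs, more slowly, by first computing a representative word for every state of the output. Becker et al.~\cite{BCPP} recently obtained $O(m\log m)$ time on cyclic inputs as well. They maintain a Wheeler automaton and a queue of pending edges, and again repair conflicts by copying states and redirecting edges. Their analysis uses the minimization theorem of~\cite{ADPP}.

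Is all this machinery needed, and does the algorithm need a proof of its own? We show that three short lemmas suffice for both the theorem and the correctness of the algorithm.

\subsection{Our Contributions}

We prove the following results of~\cite{ADPP}, numbered as in its arXiv version.
\begin{enumerate}
\item The Myhill--Nerode theorem, with all four equivalent conditions (their Theorem~1).
\item Determinization with at most $2n-1-\sigma$ states in $O(n^3)$ time (their Lemmas~6 and~7).
\item Uniqueness and characterization of the minimum Wheeler DFA (their Theorem~6 and the discussion before it).
\item Construction of that automaton from an acyclic DFA of size $n$ in $O(n+m\log m)$ time (their Theorem~7). The proof also covers the extension to cyclic inputs in~\cite{BCPP}.
\end{enumerate}
Section~\ref{sec:lang} treats results {\bf 1} and {\bf 2}, and Section~\ref{sec:min} treats results {\bf 3} and {\bf 4}. The entire proof of result {\bf 1} is Appendix~\ref{app:lang}, and it invokes no outside result. We do not revisit the recognition algorithms of~\cite{ADPP}.

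There are two simplifications. First, the comparison lemma can be read as an exchange property, and the count follows from it directly. We never need to know that a word reaches an interval of states, so path coherence, prefix/suffix families, and their ordering all disappear. Second, we take \emph{words} as states. Words are already sorted, and any monotone way of rounding words to representatives satisfies the Wheeler axioms. Hence there is no quotient to justify and no conflict to repair, and one argument gives existence, the size bound, and the algorithm.

Several ingredients are borrowed. Lemma~\ref{lem:exchange} is a reformulation of~\cite[Lemma~3]{ADPP}, proved here by the same kind of induction. The sum of the extreme states comes from~\cite{WL}, and representatives were used in~\cite{DMP}. Our loop is an ordered version of the step that closes an observation table in Angluin's learning algorithm~\cite{Angluin}. Its termination argument is related to that of~\cite{BCPP}, but does not presuppose that a Wheeler automaton exists.

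\subsection{Definitions}

The finite alphabet $\Sigma$ is totally ordered by $\prec$. In the \emph{co-lexicographic order} on $\Sigma^*$, the empty word $\epsilon$ is least, and $\alpha a\prec\beta b$ if either $a\prec b$, or $a=b$ and $\alpha\prec\beta$. We write $\last(\alpha)$ for the last letter of $\alpha$, with $\last(\epsilon)=\#\notin\Sigma$. An \emph{interval} of a set $W$ of words is a subset that contains every word of $W$ lying between two of its members.

An NFA $\cA=(V,E,F,s,\Sigma)$ has states $V$, edges $E\subseteq V\times V\times\Sigma$, final states $F$, and a source $s$ from which every state is reachable. Its language is $\cL(\cA)$ and its \emph{size} is $|E|$. It is a DFA if no two edges leaving a state have the same label; edges may be missing. Let $V_\alpha$ be the set of states reached from $s$ by reading $\alpha$, and let $R(\cA)=\{\alpha: V_\alpha\ne\emptyset\}$. For a DFA $\cD$ and $\alpha\in R(\cD)$, we write $\cD(\alpha)$ for the state reached.

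\begin{definition}[Wheeler automaton]
A \emph{Wheeler order} is a total order $<$ on $V$ such that $s$ is least, no edge enters $s$, and any two edges $(u,v,a)$ and $(u',v',a')$ satisfy:
\begin{itemize}
\item[] {\rm(W1)} if $a\prec a'$, then $v<v'$;
\item[] {\rm(W2)} if $a=a'$ and $u<u'$, then $v\le v'$.
\end{itemize}
A finite NFA or DFA with such an order is a \emph{WNFA} or \emph{WDFA}.
\end{definition}

In a WNFA, all words reaching a given state have the same value of $\last$. We denote by $\sigma$ the number of letters that label an edge. The bound $2n-1-|\Sigma|$ of~\cite{ADPP} assumes $\sigma=|\Sigma|$, as~\cite{WL} makes explicit.

For a language $\cL$, let $\Pref(\cL)$ be the set of prefixes of its words, and let $\alpha^{-1}\cL=\{\gamma:\alpha\gamma\in\cL\}$ be the \emph{residual} of $\alpha$. We assume $\cL\ne\emptyset$; the empty language satisfies all four conditions of Theorem~\ref{thm:MN} trivially.

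\begin{definition}
An equivalence $\sim$ on $\Pref(\cL)$ is \emph{convex} if its classes are intervals of $\Pref(\cL)$, and \emph{input consistent} if $\last$ is constant on each class. It is \emph{right invariant} if $\alpha\sim\beta$ and $\alpha\gamma\in\Pref(\cL)$ imply $\beta\gamma\in\Pref(\cL)$ and $\alpha\gamma\sim\beta\gamma$.

For $\alpha,\beta\in\Pref(\cL)$, we write $\alpha\eqc\beta$ if $\last(\alpha)=\last(\beta)$ and all words of $\Pref(\cL)$ between $\alpha$ and $\beta$, these two included, have the same residual.
\end{definition}

Running times refer to the word RAM, with letters given as integers polynomially bounded in the input size.

\section{Wheeler Languages}\label{sec:lang}

We first go from automata to intervals. Two computations that end in the wrong order must have met, so their endpoints can be exchanged.

\begin{lemma}[Exchange]\label{lem:exchange}
In a WNFA, let $\alpha\preceq\beta$, $u\in V_\alpha$, and $v\in V_\beta$. If $v\le u$, then $v\in V_\alpha$ and $u\in V_\beta$.
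\end{lemma}

Thus, as the word increases, its set of states can only lose elements on the left and gain elements on the right. One integer records this progress.

\begin{lemma}[Rank]\label{lem:rank}
In a WNFA $\cA$ with states $1<\dots<n$, put $\rho(\alpha)=\min V_\alpha+\max V_\alpha$ for $\alpha\in R(\cA)$. Then $\rho$ is nondecreasing, it takes at most $2n-1-\sigma$ values, and $\rho(\alpha)=\rho(\beta)$ if and only if $V_\alpha=V_\beta$.
\end{lemma}

We now go from intervals to automata.

\begin{definition}[Runs]
Let $\cD$ be a DFA, possibly with infinitely many states. The \emph{color} of $\alpha\in R(\cD)$ is the pair $(\last(\alpha),\cD(\alpha))$. The \emph{runs} of a set $W\subseteq R(\cD)$ are its maximal monochromatic intervals.
\end{definition}

Algorithm~\ref{alg:sample} grows a sample $W$ of words, together with a set $M\subseteq W$ of \emph{marked} words, until every run of the sample has a mark. The choices in step~2 are arbitrary.

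\begin{algorithm}[ht]
\caption{Sample($\cD$)}\label{alg:sample}
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{A DFA $\cD$ such that $R(\cD)$ has finitely many runs}
\Output{A WDFA accepting $\cL(\cD)$}
\BlankLine
\begin{enumerate}
\item Set $W=\{\epsilon\}$ and $M=\emptyset$.
\item While some run of $W$ has no marked word: mark a word $\alpha$ of that run, and add to $W$ every $\alpha a\in R(\cD)$ with $a\in\Sigma$.
\item For $\beta\in W$, let $[\beta]$ be the marked word in the run of $\beta$. Return the automaton with states $M$, source $\epsilon$, final states $M\cap\cL(\cD)$, and an edge $(\alpha,[\alpha a],a)$ for all $\alpha\in M$ and $a\in\Sigma$ with $\alpha a\in R(\cD)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Sampling]\label{lem:sample}
If $R(\cD)$ has $r<\infty$ runs, then Algorithm~\ref{alg:sample} stops and returns a WDFA for $\cL(\cD)$ with at most $r$ states. Its Wheeler order is $\prec$.
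\end{lemma}

We apply this to the \emph{residual automaton} $\cD_\cL$. Its states are the nonempty residuals of $\cL$, its source is $\cL$, and a state is final if it contains $\epsilon$. It has an $a$-edge from $\alpha^{-1}\cL$ to $(\alpha a)^{-1}\cL$ whenever the latter is nonempty. This DFA accepts $\cL$, satisfies $R(\cD_\cL)=\Pref(\cL)$, and is the minimum DFA when $\cL$ is regular. A word lying between two words that end in $a$ also ends in $a$. Therefore \emph{the runs of $R(\cD_\cL)$ are exactly the classes of $\eqc$}.

\begin{example}
Let $\cL=\{ba,caa,da\}$ with $a\prec b\prec c\prec d$, and run the algorithm on $\cD_\cL$. After $\epsilon$, $b$, and $d$ are marked, the words $ba$ and $da$ form one run, and we may mark $ba$. Marking $c$ inserts $ca$ between them and splits this run, so both $ca$ and $da$ get marked. The last new word, $caa$, joins the run of $ba$. The output has seven states, and the $a$-edge of $ca$ enters $ba$.
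\end{example}

\begin{theorem}[Myhill--Nerode for Wheeler languages]\label{thm:MN}
For $\cL\subseteq\Sigma^*$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\cL$ is accepted by a WNFA, that is, $\cL$ is a \emph{Wheeler language}.
\item[(2)] $\eqc$ has finitely many classes.
\item[(3)] $\cL$ is a union of classes of a convex, input consistent, right invariant equivalence on $\Pref(\cL)$ with finitely many classes.
\item[(4)] $\cL$ is accepted by a WDFA.
\end{enumerate}
If the WNFA in (1) has $n$ states, then the WDFA in (4) can be chosen with at most $2n-1-\sigma$ states.
\end{theorem}

The rank also orders the usual \emph{powerset automaton}, whose states are the nonempty sets $V_\alpha$ and whose edges are the triples $(V_\alpha,V_{\alpha a},a)$.

\begin{corollary}[Determinization]
The powerset automaton of a WNFA with $n$ states is an equivalent WDFA with at most $2n-1-\sigma$ states. It can be built in $O(n^3)$ time.
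\end{corollary}

\begin{proof}
Lemma~\ref{lem:rank} bounds the number of states and orders them totally by $\rho$. The source $\{s\}$ is least and has no incoming edge. The original axiom (W1) puts all of $V_{\alpha a}$ below all of $V_{\beta b}$ when $a\prec b$, which gives (W1). If $\rho(\alpha)<\rho(\beta)$, then $\alpha\prec\beta$, so $\rho(\alpha a)\le\rho(\beta a)$ whenever both are defined. This is (W2).

By (W1), the WNFA has at most $n^2$ edges and $\sigma<n$. For each of the fewer than $2n$ sets, one scan of the edges produces all its successors as $n$-bit vectors. Each successor is looked up in a binary trie in $O(n)$ time. \qed
\end{proof}

\section{Wheeler DFA Minimization}\label{sec:min}

The proof of Theorem~\ref{thm:MN} already compares the sample with every competing automaton.

\begin{theorem}[Minimum WDFA]\label{thm:min}
Let $\cL$ be a Wheeler language, and let $r$ be the number of classes of $\eqc$. Every WDFA for $\cL$ has at least $r$ states. Up to isomorphism exactly one has $r$ states, and Algorithm~\ref{alg:sample} returns it on input $\cD_\cL$.

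A WDFA for $\cL$ in which every state can reach a final state is minimum if and only if no two consecutive states have both the same incoming label and the same residual.
\end{theorem}

\subsection{From DFAs to Minimum WDFAs}

It remains to implement step~2. Every word of the sample other than $\epsilon$ corresponds to one edge of the output, so logarithmic time per word is enough. Appendix~\ref{app:min} achieves this with balanced search trees and an order-maintenance list.

\begin{theorem}\label{thm:time}
Given the minimum DFA of a Wheeler language, Algorithm~\ref{alg:sample} builds the minimum WDFA, with its states in Wheeler order, in $O(m\log m)$ time, where $m$ is the size of the output.
\end{theorem}

\begin{corollary}
Given an acyclic DFA of size $n$, the minimum equivalent WDFA is acyclic, and it can be built and sorted in $O(n+m\log m)$ time, where $m$ is its size.
\end{corollary}

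\begin{proof}
The language is finite, so it satisfies condition (2) of Theorem~\ref{thm:MN}. Revuz's algorithm~\cite{Revuz} minimizes an acyclic DFA in linear time. Apply it after deleting the states that cannot reach a final state, and then use Theorem~\ref{thm:time}. Every state of the output lies on an accepting path, so a cycle would make the language infinite. \qed
\end{proof}

\appendix

\section{Proofs of Section~\ref{sec:lang}}\label{app:lang}

\begin{proof}[of Lemma~\ref{lem:exchange}]
We use induction on $|\alpha|$. The case $v=u$ is trivial, so let $v<u$. Then $u\ne s$, hence $\alpha\ne\epsilon$, hence $\beta\ne\epsilon$. Write $\alpha=\alpha'a$ and $\beta=\beta'b$, and take edges $(u',u,a)$ and $(v',v,b)$ with $u'\in V_{\alpha'}$ and $v'\in V_{\beta'}$. We have $a\preceq b$, and $v<u$ excludes $a\prec b$ by (W1). So $a=b$ and $\alpha'\preceq\beta'$. Likewise, $v<u$ excludes $u'<v'$ by (W2). By induction, $v'\in V_{\alpha'}$ and $u'\in V_{\beta'}$. Following the two edges gives $v\in V_\alpha$ and $u\in V_\beta$. \qed
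\end{proof}

\begin{proof}[of Lemma~\ref{lem:rank}]
Let $\alpha\preceq\beta$. By Lemma~\ref{lem:exchange}, every state of $V_\alpha\setminus V_\beta$ lies below all of $V_\beta$, and every state of $V_\beta\setminus V_\alpha$ lies above all of $V_\alpha$. So $\min V_\alpha\le\min V_\beta$ and $\max V_\alpha\le\max V_\beta$, and one of these inequalities is strict unless $V_\alpha=V_\beta$.

The values of $\rho$ lie in $\{2,\dots,2n\}$. For each of the $\sigma$ labels $a$, let $p_a\ge2$ be the least state entered by an $a$-edge. By (W1), the $p_a$ are distinct, and each $V_\alpha$ lies entirely below $p_a$ or entirely at or above it. So $\rho$ omits the $\sigma$ values $2p_a-1$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sample}]
Adding words to a set can split runs but cannot merge them. A word is marked only if its run has no mark yet. Hence the marked words always lie in different runs of $W$, and therefore in different runs of $R(\cD)$. So the loop stops after at most $r$ rounds. At that point each run of $W$ has exactly one mark, and the map $\beta\mapsto[\beta]$ is nondecreasing and preserves colors.

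The output is deterministic, and its $a$-edges enter words that end in $a$. Thus no edge enters $\epsilon$, and (W1) holds. If $\alpha\prec\alpha'$ both have $a$-edges, then $\alpha a\prec\alpha'a$, so $[\alpha a]\preceq[\alpha'a]$. This is (W2). The first round marks $\epsilon$. Every later mark is a word $\alpha a=[\alpha a]$ with $\alpha$ marked earlier, so all states are reachable.

Finally, $\alpha\in M$ has an $a$-edge exactly when $\cD(\alpha)$ has one, and then $\cD([\alpha a])=\cD(\alpha a)$. By induction on $|\gamma|$, the output can read $\gamma$ exactly when $\cD$ can, and it then reaches a word $\alpha$ with $\cD(\alpha)=\cD(\gamma)$. So it accepts $\cL(\cD)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:MN}]
(1) $\Rightarrow$ (3). Given a WNFA $\cA$ for $\cL$, define $\alpha\sim\beta$ on $\Pref(\cL)\subseteq R(\cA)$ by $V_\alpha=V_\beta$. The set $V_\alpha$ determines $\last(\alpha)$, every $V_{\alpha\gamma}$, and whether $\alpha\gamma\in\cL$. So $\sim$ is input consistent and right invariant, and $\cL$ is a union of its classes. By Lemma~\ref{lem:rank}, these classes are intervals and there are at most $2n-1-\sigma$ of them.

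(3) $\Rightarrow$ (2). If $\alpha\sim\beta$ and $\alpha\gamma\in\cL$, then $\beta\gamma\sim\alpha\gamma$, so $\beta\gamma\in\cL$. By symmetry, $\alpha$ and $\beta$ have the same residual. Each class of $\sim$ is thus a monochromatic interval of $R(\cD_\cL)$, and lies inside a class of $\eqc$. So $\eqc$ has at most as many classes as $\sim$.

(2) $\Rightarrow$ (4). Lemma~\ref{lem:sample}, applied to $\cD_\cL$, gives a WDFA with at most as many states as $\eqc$ has classes.

(4) $\Rightarrow$ (1) is immediate. The three counts above combine to give the bound $2n-1-\sigma$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:min}}\label{app:min}

\begin{proof}[of Theorem~\ref{thm:min}]
Let $\cB$ be a WDFA for $\cL$, and define $\alpha\sim\beta$ on $\Pref(\cL)$ by $\cB(\alpha)=\cB(\beta)$. The steps (1) $\Rightarrow$ (3) $\Rightarrow$ (2) show that $\sim$ refines $\eqc$. So $\cB$ has at least $r$ states, and Lemma~\ref{lem:sample} attains this bound.

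If $\cB$ has exactly $r$ states, then $\sim$ equals $\eqc$ and every state is reached by a word of $\Pref(\cL)$. Hence every state can reach a final state, and $R(\cB)=\Pref(\cL)$. Now $\cL$ determines $\cB$. The states correspond to the classes of $\eqc$, the source is the class of $\epsilon$, and the final states are the classes inside $\cL$. The $a$-edges go from the class of $\alpha$ to that of $\alpha a$, for $\alpha a\in\Pref(\cL)$.

For the last statement, the hypothesis gives exactly one class of $\sim$ per state. These classes are monochromatic intervals of $R(\cD_\cL)$, and by Lemma~\ref{lem:rank} they appear in the order of the states. They are the runs precisely when no two consecutive classes have the same color. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:time}]
Correctness is Theorem~\ref{thm:min}. The final sample has $m+1$ words. We store $\alpha a$ as a pointer to $\alpha$, the letter $a$, and the state $\cD(\alpha a)$. Colors can then be compared in constant time, and the extensions of a word are read from the adjacency list of its state.

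\emph{Sorting the sample.} Dietz and Sleator~\cite{DS} maintain a list so that inserting an element after a given one, and deciding which of two elements comes first, both take constant time. Keep $W$ sorted in such a list and in a balanced search tree. To compare a new word $\alpha a$ with a stored word $\beta b$, compare $a$ with $b$ and, if they are equal, query the list for $\alpha$ and $\beta$. An insertion therefore takes $O(\log m)$ time.

\emph{Finding the mark of a run.} Keep two more balanced trees, one for $M$ and one for the set $H$ of first words of the runs of $W$. An insertion can change membership in $H$ only for the new word and its successor. For $\beta\in W$, let $h(\beta)$ be the last word of $H$ that is $\preceq\beta$, and let $\mu$ be the first word of $M$ that is $\succeq h(\beta)$. The run of $\beta$ has a mark exactly when $\mu$ exists and $h(\mu)=h(\beta)$, in which case $\mu$ is that mark. This takes three searches.

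\emph{Finding an unmarked run.} Keep a stack, initially holding $\epsilon$. After each insertion, push the new word and its at most two neighbors in $W$. Every run created or changed by the insertion contains one of these words, so every unmarked run has a word on the stack. In step~2, pop words until one lies in an unmarked run, and mark that word. The loop ends when the stack is empty.

There are at most $3m+1$ pops, each costing $O(\log m)$. Step~3 looks up one mark per edge, and the tree for $M$ lists the states in Wheeler order. The total time is $O(m\log m)$. \qed
\end{proof}

\end{document}
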